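# THE UNIRULEDNESS OF $\mathcal M_{14,4}$ AND $\mathcal M_{13,6}$, AND A CONDITIONAL RESULT IN GENUS 18

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

We prove that the moduli spaces $\mathcal M_{14,4}$ and $\mathcal M_{13,6}$ of pointed complex curves are uniruled. We also show that three explicit hypotheses, which we have not been able to verify, imply that $\mathcal M_{18}$ is of general type.

The space $\mathcal M_g$ is unirational for $g\le14$, the last case being Verra's theorem [V]. It is rationally connected for $g=15$ [BV] and uniruled for $g=16$ [FV]. It is of general type for $g\ge22$ [HM], [EH], [FJP], and for $g=19,20$ [F]; the last paper also contains a virtual computation for $g=21$. The main open cases are $g=17,18$. **We do not settle them**, and our unconditional results are more modest.

For pointed curves, Agostini and Barros [AB] proved that $\mathcal M_{14,3}$ and $\mathcal M_{13,4}$ are uniruled, after earlier work of Benzo [B]. We improve both bounds.

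The proofs start from the linkage constructions of [V]. In genus 13 we exhibit a pencil through the general point of $\mathcal M_{13,6}$, attaching a secant line to a curve as in [BV]. In genus 14 we exhibit no such curve. Instead we assume that the canonical class is pseudoeffective and estimate its multiplicity along the divisors where two marked points collide. Verra's pencils force this multiplicity to exceed $1$, while the residual curve of genus 8 forces it to be less than $1$. The idea of proving uniruledness by finding an impossible fixed component of the canonical class is due to Farkas and Verra [FV]. The computation in genus 18 uses the method of Cornalba and Harris [CH].

*Notations and conventions.*

- Divisors have rational coefficients.
- $\lambda$, $\delta$ and $\kappa=12\lambda-\delta$ are the usual classes on the stack $\overline{\mathcal M}_g$.
- $H$ is the hyperplane class of $\mathbf P^6$.
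- A class and its pull-back have the same name.

## 1. Auxiliary results on the canonical class

Let $\mathcal U$ be the stack of reduced connected curves of genus 14 with planar singularities and ample dualizing sheaf. It is smooth, and the complement of $\overline{\mathcal M}_{14}$ in it has codimension at least 2.

Let $\mathcal C^n$ be the $n$-fold fibre product of its universal curve; it is normal. Write $K_i$ for the relative dualizing class of the $i$-th factor and $\Delta_{ij}$ for the diagonals.

**(1.1) LEMMA** *Assume that $\mathcal M_{14,4}$ is not uniruled. For each rational $\varepsilon>0$ there is an effective $\mathfrak S_4$-invariant divisor on $\mathcal C^4$ of class*
$$2\kappa-11\lambda+\varepsilon\lambda+(1+\varepsilon)(K_1+\dots+K_4).$$

PROOF By [BDPP], the canonical class of a smooth projective model is pseudoeffective. Hence so are those of the coarse space and of the stack $\overline{\mathcal M}_{14,4}$.

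The class $\lambda+\sum K_i$ is big, because $\lambda$ is big on $\overline{\mathcal M}_{14}$, and $\sum K_i$ is nef and relatively ample on the fibre product. Therefore $K+\varepsilon(\lambda+\sum K_i)$ is effective.

Push it forward to the part of $\mathcal C^4$ lying over $\overline{\mathcal M}_{14}$, whose canonical class is
$$13\lambda-2\delta+\sum K_i=2\kappa-11\lambda+\sum K_i.$$
Then extend it across codimension 2 and average over $\mathfrak S_4$. ∎

## 2. Pencils of curves of genus 14

**(2.1) THEOREM** ([V], 3.3, 5.16, section 6) *Let $R\subset\mathbf P^6$ be a general smooth non special curve of degree 14 and genus 8.*

1. *The ideal of $R$ is generated by a 7-dimensional space $I$ of quadrics.*
2. *Four general members of $I$ cut out a smooth surface.*
3. *Five general members cut out a nodal curve $R\cup C$. The curve $C$ is smooth and irreducible, has degree 18 and genus 14, and meets $R$ in 28 points.*

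*The resulting pairs $(C,\omega_C(-1))$ dominate the irreducible moduli space of curves of genus 14 with a pencil of degree 8.*

Let $P$ be the blow-up of $\mathbf P^6$ along $R$, with exceptional divisor $E$. The class $Q=2H-E$ defines a morphism
$$q:P\to\Pi=\mathbf P^6,$$
and the curves $C$ are the preimages of lines.

The preimage $S$ of a general plane is isomorphic to a smooth intersection of four quadrics. Thus $K_S=H$ and $\chi(\mathcal O_S)=8$. We identify $E\cap S$ with $R$. On $S$ we have
$$H^2=16,\quad HR=14,\quad R^2=0,\quad HQ=18,\quad Q^2=8,\quad QR=28 .$$

**(2.2) LEMMA** *The restriction of $q$ to $S$ is finite.*

PROOF Suppose that $q$ contracts a prime divisor $Z\equiv aH-bE$. Then $0=ZQ^5=18a-28b$, so $Z\equiv k(14H-9E)$ for an integer $k\geq1$.

The curve $Y=Z\cap S$ is reduced, with $HY=98k$ and $Y^2=-392k^2$. Hence
$$196k^2-49k=\chi(\mathcal O_Y)\le h^0(\mathcal O_Y)\le\deg Y=98k,$$
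which is impossible.

So the points of $\Pi$ with infinite fibre form a set of dimension at most 3, which a general plane misses. ∎

Take a general pencil of lines in the plane $q(S)$. Blowing up the eight base points on $S$ gives a fibration
$$f:S'\to\mathbf P^1,$$
with fibre class $F$ and sections $e_1,\dots,e_8$ disjoint from $R$. Put $e=\sum e_i$, so that $Q=F+e$. The relative dualizing class is
$$\omega=H+Q+F=\tfrac12R+\tfrac32e+\tfrac52F. \tag{2.3}$$
On the base of $f$ we have $\lambda=\chi(\mathcal O_S)+13=21$ and $\kappa=\omega^2=112$. Therefore
$$2\kappa-11\lambda=-7,\qquad \omega e_i=1,\qquad \omega R=70,\qquad FR=28. \tag{2.4}$$

**(2.5) PROPOSITION**

1. *Every fibre of $f$ belongs to $\mathcal U$.*
2. *No singular point of a fibre lies on $R$.*
3. *$R\times_{\mathbf P^1}R$ is the union of the diagonal and of one irreducible curve $\Gamma$.*

PROOF (1) The map $q|_S$ is finite and no line of the pencil lies in its branch curve. So the fibres are reduced connected curves on a smooth surface, and $H+Q$ is ample on them.

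(2) A point $x\in E$ over $r\in R$ corresponds to a plane $\pi_x$ containing the tangent line $T_rR$. In local coordinates one checks that the member of $|Q|$ defined by $u\in I$ is singular at $x$ exactly when the quadric $u$ is singular at $r$ and contains $\pi_x$.

The quadrics of $I$ singular at $r$ form a 2-dimensional space $I_r$, since $I$ generates the ideal of $R$. Every $u\ne0$ in $I_r$ is irreducible. So the planes through $T_rR$ contained in $u$ form a family of dimension at most 2, unless $u$ is singular along $T_rR$, in which case the dimension is 3.

For general $r$, not every element of $I_r$ is singular along $T_rR$. Otherwise, differentiating the identity $u_s(r(s),\cdot)=0$ would show that $I_r$ is independent of $r$. Its elements would then be singular along the non degenerate curve $R$.

Consequently the pairs $(x,[u])$ with $u$ singular at $x\in E$ form a set of dimension at most 4. For each pair, the lines through $q(x)$ in the hyperplane $u=0$ of $\Pi$ form a $\mathbf P^4$. Hence the lines whose preimage is singular at a point of $E$ depend on at most 8 parameters. The Grassmannian of lines has dimension 10, so a general pencil avoids them.

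(3) Let $k$ be the degree of $R\to q(R)$; it divides 28. Since $R$ is contained in the pull-back to $S$ of $q(R)$, we have $28\le 8\cdot28/k$. So $k\in\{1,2,4,7\}$.

If $k>1$ then $q(R)$ is rational, because $R$ has general moduli. This excludes $k=2,4$, as $R$ has gonality 5. If $k=7$ then $Q|_R=4M$ with $M\in W^1_7(R)$, a variety of dimension 4. But $Q|_R=3H-K_R$ is general in $\operatorname{Pic}^{28}(R)$.

Thus $k=1$. A general projection of the plane curve $q(R)$ has monodromy $\mathfrak S_{28}$, which gives (3). ∎

## 3. The uniruledness of $\mathcal M_{14,4}$

Only one base point of the pencil can be a general point of $C$. The next lemma lets us use a second one at a small cost.

**(3.1) LEMMA** *Let $n\in\{3,4\}$ and let $G$ be an effective divisor on $\mathcal C^n$ of class $2\kappa-11\lambda+\varepsilon\lambda+\sum a_iK_i$. There exist a fibration $f$ as in section 2, a number $0\le\eta\le 26a_2/3003$, and an effective divisor on the $(n-2)$-fold fibre product of $f$, of class*
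$$\sum_{i\ge3}a_i\omega_i+(-7+21\varepsilon+a_1+a_2+\eta)F .$$
*If $n=4$ and $G\ge m\Delta_{34}$, this divisor also contains $m\Delta_{34}$.*

PROOF Choose a general pointed curve $(C,x)$, so that $G$ restricts to a divisor on $\{x\}\times C^{n-1}$.

By Brill–Noether theory [ACGH], $C$ has exactly 429 pencils of degree 8 and none of smaller degree. It covers no other curve of positive genus. Hence any two of these pencils map $C$ birationally into $\mathbf P^1\times\mathbf P^1$. Their fibres through $x$ therefore contain $7\cdot429=3003$ distinct points $y\neq x$.

The restriction of $G$ has degree $26a_2$ in the second variable. So, for one of these points $y$, its multiplicity along $\{x_2=y\}$ is at most $26a_2/3003$.

By (2.1) the corresponding pencil gives a fibration $f$ having $C$ as a fibre, with $e_1\cap C=x$ and $e_2\cap C=y$. Put $x_1=e_1$ and pull $G$ back to the $(n-1)$-fold fibre product of $f$, which is possible by (2.5)(1).

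The multiplicity $\eta$ of this pull-back along $\{x_2\in e_2\}$ is at most $26a_2/3003$. Remove this component and restrict to $\{x_2\in e_2\}$. Since $e_2^2=-1$, formula (2.4) gives the stated class. These operations do not decrease the vanishing order along $\Delta_{34}$. ∎

**(3.2) THEOREM** *$\mathcal M_{14,4}$ is uniruled.*

PROOF Assume the contrary. Take $G$ as in (1.1), with $\varepsilon=10^{-4}$, and let $m$ be its common multiplicity along the diagonals. In both applications of (3.1) below we have $a_2=1+\varepsilon$, so $\eta<0.009$.

*Lower bound for $m$.* The leading term of $G$ along $\Delta_{14}$ is defined where $x_1$ is a smooth point, hence on all of $\mathcal C^3$ by normality. It is an effective divisor with
$$a_1=2+2\varepsilon+m,\qquad a_2=a_3=1+\varepsilon .$$
By (3.1) the class
$$(1+\varepsilon)\omega+(m-4+24\varepsilon+\eta)F$$
is effective on some $S'$. The curve $R$ is nef, being irreducible with $R^2=0$. Intersecting with it and using (2.4), we obtain
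$$m\ \ge\ \tfrac32-\eta-\tfrac{53}2\varepsilon\ >\ 1. \tag{3.3}$$

*Upper bound for $m$.* Apply (3.1) to $G$ itself. On some $S'\times_{\mathbf P^1}S'$ we get an effective divisor containing $m\Delta_{34}$, of class
$$(1+\varepsilon)(\omega_3+\omega_4)+(-5+23\varepsilon+\eta)F .$$
Consider the irreducible normal surface
$$\Sigma=R\times_{\mathbf P^1}S'.$$
Its normal bundle is numerically trivial, because $R^2=0$. We may therefore remove $\Sigma$ from our divisor and restrict to $\Sigma$ without changing the numerical class of the restriction.

On $\Sigma$ we have $\omega_3\equiv\frac{70}{28}F=\frac52F$. From now on, classes of $S'$ are pulled back by the second projection $\Sigma\to S'$, which has degree 28. The pull-back of $R$ is $\Delta+\Gamma$, where $\Delta$ is the diagonal. By (2.5), both curves are Cartier and irreducible. Formula (2.3) shows that
$$M=(1+\varepsilon)\left(\tfrac12(\Delta+\Gamma)+\tfrac32e\right)+(\eta+28\varepsilon)F-m\Delta$$
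is numerically equivalent to an effective divisor.

Now $\Delta^2=-\omega R=-70$, and $\Delta+\Gamma$ has degree zero on both of its components. Thus
$$\Delta\Gamma=70,\qquad \Gamma^2=-70,\qquad Q\Delta=28,$$
$$Q\Gamma=F\Gamma=756,\qquad QF=224,\qquad e\Gamma=eQ=0.$$

Put $N=54\Gamma+5Q$. Then $N\Gamma=0$ and $Q$ is nef, so $N$ is nef. Moreover
$$N\Delta=3920,\qquad NF=41944,\qquad Ne=0.$$
The inequality $NM\ge0$ becomes
$$m\ \le\ \tfrac12(1+\varepsilon)+\tfrac{107}{10}(\eta+28\varepsilon)\ <\ 1,$$
which contradicts (3.3). ∎

## 4. Curves of degree 18 and genus 13 in $\mathbf P^6$

We use the surface of [V], 5.5–5.15. It is the blow-up $X$ of $\mathbf P^2$ at eleven general points, with line class $\ell$ and exceptional curves $L_1,\dots,L_5,E_1,\dots,E_6$. It is embedded in $\mathbf P^6$, with degree 10, by
$$H=6\ell-2\sum L_i-\sum E_j .$$
It is projectively normal, its ideal is generated by five quadrics, and $H^1(\mathcal O_X(1))=0$. The curve
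$$D\in|2\ell-L_1-L_2-E_1-E_2-E_6|$$
is a rational normal quintic spanning a hyperplane $\Lambda$. The curve $L=E_3$ is a line disjoint from $D$.

**(4.1) LEMMA** *The scheme $D\cup L$ is cut out by quadrics.*

PROOF If $L\subset\Lambda$ then $H-D-L$ is effective. This gives a plane quartic with four general double points, passing through four more general points. Such a quartic would be a pair of conics of one pencil, which is impossible. So $L\cap\Lambda$ is a point $p\notin D$.

The only lines on $X$ are the $E_j$. Indeed, contracting the $E_j$ maps any other line to a smooth rational curve, of some degree $k\ge1$, on a quartic Del Pezzo surface. This curve passes through $2k-1$ general points, whereas such curves depend on only $k-1$ parameters.

A secant or tangent line of $D$ through $p$ would lie on $X$. Since $DE_j\le1$, there is none.

The quadrics of $\Lambda$ through $D$ embed the blow-up of $\Lambda$ along $D$ away from the strict transform of the secant variety, and separate the points of this open set from all the others [Ve]. Hence $D\cup\{p\}$ is cut out by quadrics of $\Lambda$. Take the cones over these quadrics with vertex at a point of $L\setminus\Lambda$, together with the unions of $\Lambda$ and a hyperplane through $L$. They cut out $D\cup L$. ∎

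Thus a general quadric through $D\cup L$ cuts on $X$ a nodal curve
$$Z=R+D+L,$$
where $R$ now denotes a smooth curve of degree 14 and arithmetic genus 7. Since $\deg R>\deg X$, the curve $R$ is non degenerate.

The divisor $D+L$ does not move on $X$, and $H^0(K_X-H)=H^1(K_X-H)=0$. Moreover $h^0(K_X+H)=5$, and $K_X+H-D-L$ is not effective. It follows that
$$h^0(\mathcal I_Z(2))=h^0(\mathcal I_R(2))=6,\qquad h^0(\omega_Z(-1))=5,\qquad h^0(\omega_R(-1))=0. \tag{4.2}$$

By [V], 3.3, a nodal curve of $\mathbf P^6$ cut out by quadrics lies on a smooth intersection of four quadrics. Choose such a surface $S_0$ containing $Z$. For any curve $Y\subset S_0$ we have
$$h^0(\mathcal O_{S_0}(Y))=1+h^0(\omega_Y(-1)),\qquad h^0(\mathcal O_{S_0}(2H-Y))=h^0(\mathcal I_Y(2))-4. \tag{4.3}$$

So $|2H-Z|$ is a base point free complete pencil on a regular surface. Its general member $B$ is smooth, connected and transversal to $Z$. Adjunction gives $BD=6$ and $BL=2$. Hence
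$$C_0=B+D+L\in|2H-R|$$
is a connected nodal curve of degree 18 and arithmetic genus 13.

**(4.4) LEMMA** *We have $h^0(\mathcal I_{C_0}(2))=5$, $h^1(\mathcal O_{C_0}(1))=1$, and*
$$H^1(\mathcal O_{C_0}(2))=H^1(T_{\mathbf P^6}|_{C_0})=0.$$

PROOF The first two equalities follow from (4.2) and (4.3). The group $H^1(\mathcal O_{C_0}(2))$ injects into
$$H^2(\mathcal O_{S_0}(R))=H^0(\mathcal O_{S_0}(H-R))^*=0.$$

The curve $B$ is non degenerate. Otherwise $Z-H\sim H-B$ would be effective, giving $h^0(\mathcal O_{S_0}(Z))\geq7$, while this number is 6.

The generator of $H^0(\omega_{C_0}(-1))$ comes from another member of $|B|$, so it does not vanish identically on $B$. Multiplication by it is therefore injective on linear forms. By the Euler sequence this is the last assertion. ∎

**(4.5) PROPOSITION** *There is a smooth, connected, non degenerate curve $C\subset\mathbf P^6$ of degree 18 and genus 13, with $h^1(\mathcal O_C(1))=1$, which lies on exactly four independent quadrics. These quadrics cut out a smooth surface.*

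PROOF By (4.4), the Hilbert scheme is smooth of dimension $7\cdot18-3\cdot12=90$ at $C_0$.

Consider the pairs $(C,U)$, where $C$ is near $C_0$ and $U$ is a 4-dimensional space of quadrics containing $C$. In the product of the Hilbert scheme with $G(4,28)$ they are defined by $4h^0(\mathcal O_C(2))=96$ equations. Since $\dim G(4,28)=96$, every component has dimension at least 90.

Work near the pair defined by $C_0\subset S_0$. If $C$ lies on a fifth quadric, it is linked to a deformation of $R$. These deformations depend on $7\cdot14-3\cdot6=80$ parameters, because $H^1(\mathcal O_R(1))=0$. Each lies on at most six quadrics. Thus $U$ adds at most 8 parameters, and the choice of $C$ adds at most one. Such pairs form a set of dimension at most 89.

Hence some nearby $C$ lies on exactly four quadrics, and they cut out a smooth surface. This curve is nodal with $H^1(T_{\mathbf P^6}|_C)=0$, so it is smoothable [HH].

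Every small deformation of it lies on at least $28-24=4$ quadrics, hence on exactly four, and the surface remains smooth. Finally, $h^1(\mathcal O_C(1))\le1$ by semicontinuity, and equality follows from non degeneracy and Riemann–Roch. ∎

## 5. The uniruledness of $\mathcal M_{13,6}$

**(5.1) THEOREM** *$\mathcal M_{13,6}$ is uniruled.*

PROOF The curve of (4.5) is embedded by the complete series $|\omega_C(-A)|$, where $A$ is effective of degree 6 and $h^0(A)=1$. The properties in (4.5) are open on the universal sixth symmetric product, which is irreducible. They therefore hold for a general $(C,x_1,\dots,x_6)$, with $A=\sum x_i$.

Let $S$ be the corresponding smooth intersection of four quadrics. Adjunction gives $\mathcal O_C(C)=\mathcal O_C(A)$. Since $S$ is regular, $|C|$ is a pencil with base points $x_1,\dots,x_6$. It defines a map $\mathbf P^1\to\overline{\mathcal M}_{13,6}$ through the given point.

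If this map were constant, then $S$ would be birational to $C\times\mathbf P^1$, because $C$ has no non trivial automorphisms. But $S$ is of general type. ∎

## 6. A conditional result in genus 18

Let $f:\mathcal C\to\mathcal V$ be the universal curve over the stack of integral curves of genus 18 with at most one node. We freely remove closed subsets of codimension at least 2 from $\mathcal V$. Put $\mathbb E=f_*\omega$, and let $\mathfrak m$ be the ideal of the locus of nodes in $\mathcal C$.

Let $\mathcal R\subset f^*\mathbb E$ be the saturated subsheaf with fibre $H^0(\omega_C(-3p))$ at a smooth point $p\in C$. It is reflexive, so we may assume it locally free, of rank 15. Put
$$\mathcal G=\operatorname{Sym}^2\mathcal R\otimes\omega^2 .$$

For a general curve, the Wahl map $\wedge^2H^0(\omega_C)\to H^0(\omega_C^3)$ is surjective [CHM]. Its kernel $W$ has dimension 68. It consists of the skew forms $w(p,q)$ on $C\times C$ vanishing to order at least 3 on the diagonal. Consider the maps
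$$\operatorname{Sym}^2W\xrightarrow{\ \alpha\ }H^0(\mathcal G|_C)\xrightarrow{\ \beta\ }\wedge^2H^0(\omega_C^2),$$
$$\alpha(w^2)(p;q,r)=w(p,q)w(p,r),\qquad \beta(\Phi)(p,q)=\Phi(p;q,q)-\Phi(q;p,p).$$

We have $\beta\alpha=0$. The image of $\beta$ lies in the space $T$ of skew forms vanishing to order at least 7 on the diagonal. The expected dimensions of $\operatorname{Sym}^2W$, $H^0(\mathcal G|_C)$ and $T$ are $2346$, $2856$ and $612$.

**(6.1) PROPOSITION** *Assume the following.*

1. *For a general curve, $\dim T=612$.*
2. *For a general curve, $\ker\alpha$ has dimension 102 and is an $SL(W)$-semistable subspace of $\operatorname{Sym}^2W$.*
3. *Outside a closed subset of codimension at least 2 in $\mathcal V$, we have $H^1(\mathcal G|_C)=0$ and $\beta$ has rank 612.*

*Then $709\lambda-110\delta$ is effective on $\mathcal V$, and $\mathcal M_{18}$ is of general type.*

PROOF Extend $W$, $T$ and $\ker\alpha$ to $\mathcal V$ as saturated sheaves. An inequality between classes will mean that their difference is effective.

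Near a node $xy=t$, the derivation dual to $dx/x$ is $\partial=x\partial_x-y\partial_y$. On the cone $x_1y_1=x_2y_2$, the symbolic powers of the ideal $(x_1-x_2,y_1-y_2)$ are its ordinary powers. So a form vanishing to order $j$ on the diagonal has leading coefficient in $\mathfrak m^j$.

In the cases needed below,
$$c_1f_*(\omega^k\mathfrak m^j)=\lambda+\tbinom k2\kappa-\tbinom{j+1}2\delta .$$
Use $(k,j)=(3,1)$ for $W$. For $T$ use $(5,1)$, $(7,3)$ and $(9,5)$; the three successive leading coefficient maps are generically surjective by (1). We obtain
$$c_1(W)\ge28\lambda-4\kappa,\qquad c_1(T)\ge311\lambda-39\kappa .$$

Apply $1,\partial,\partial^2$ to canonical forms with leading terms $1,x,y,x^2,y^2$. This shows that $f^*\mathbb E/\mathcal R$ has successive quotients $\omega$, $\omega^2\mathfrak m$ and $\omega^3\mathfrak m^2$. Hence
$$c_1(\mathcal R)=\lambda-6\omega,\qquad f_*\mathrm{ch}_2(\mathcal R)=4\delta-7\kappa.$$
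By (3) and Grothendieck–Riemann–Roch,
$$\begin{aligned}c_1(f_*\mathcal G)&=120(\lambda+\kappa)+24(34\lambda-6\kappa)+17(4\delta-7\kappa)+18\kappa-204\lambda\\&=1548\lambda-193\kappa .\end{aligned}$$

Again by (3), the image of $\beta$ is $T$. Thus $c_1(\ker\beta)\le1237\lambda-154\kappa$. By (2), $\alpha$ is generically onto $\ker\beta$, so
$$c_1(\ker\alpha)\ge69c_1(W)-c_1(\ker\beta).$$

An invariant which does not vanish at $\ker\alpha$ gives a non zero map $(\det\ker\alpha)^k\to(\det W)^{3k}$. Consequently
$$0\le3c_1(W)-c_1(\ker\alpha)\le c_1(\ker\beta)-66c_1(W)\le110\kappa-611\lambda=709\lambda-110\delta .$$

Write the closure of this effective divisor as $a\lambda-\sum b_i\delta_i$. By [FP], the inequality $a/b_0\le71/10$ implies $b_i\ge b_0$ for $1\le i\le9$. Its slope is therefore at most $709/110<13/2$, and the criterion of [HM] shows that $\mathcal M_{18}$ is of general type. ∎

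**(6.2) REMARK** Conditions (1) and (2) could be established on a single curve with surjective Wahl map. Condition (3) cannot be checked on a single curve. We have proved none of the three, so (6.1) does not determine the Kodaira dimension of $\mathcal M_{18}$.

## 7. References

[AB] D. Agostini, I. Barros, *Pencils on surfaces with normal crossings and the Kodaira dimension of $\overline{\mathcal M}_{g,n}$*, arXiv:2008.12826.

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer (1985).

[B] L. Benzo, *Uniruledness of some moduli spaces of stable pointed curves*, arXiv:1206.1424.

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. **22** (2013).

[BV] A. Bruno, A. Verra, *$\mathcal M_{15}$ is rationally connected*, in Projective Varieties with Unexpected Properties, de Gruyter (2005).

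[CH] M. Cornalba, J. Harris, *Divisor classes associated to families of stable varieties, with applications to the moduli space of curves*, Ann. Sci. École Norm. Sup. **21** (1988).

[CHM] C. Ciliberto, J. Harris, R. Miranda, *On the surjectivity of the Wahl map*, Duke Math. J. **57** (1988).

[EH] D. Eisenbud, J. Harris, *The Kodaira dimension of the moduli space of curves of genus $\ge23$*, Invent. Math. **90** (1987).

[F] G. Farkas, *Non-abelian Brill–Noether divisors and the Kodaira dimension of $\overline{\mathcal M}_{19}$ and $\overline{\mathcal M}_{20}$*, arXiv:2612.45211.

[FJP] G. Farkas, D. Jensen, S. Payne, *The Kodaira dimensions of $\overline{\mathcal M}_{22}$ and $\overline{\mathcal M}_{23}$*, arXiv:2005.00622.

[FP] G. Farkas, M. Popa, *Effective divisors on $\overline{\mathcal M}_g$, curves on K3 surfaces, and the slope conjecture*, J. Algebraic Geom. **14** (2005).

[FV] G. Farkas, A. Verra, *The moduli space of curves of genus 16 is uniruled*, arXiv:2610.12364.

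[HH] R. Hartshorne, A. Hirschowitz, *Smoothing algebraic space curves*, Lecture Notes in Math. **1124** (1985).

[HM] J. Harris, D. Mumford, *On the Kodaira dimension of the moduli space of curves*, Invent. Math. **67** (1982).

[V] A. Verra, *The unirationality of the moduli spaces of curves of genus $\le14$*, arXiv:math/0402032; Compositio Math. **141** (2005). Statement numbers refer to the preprint.

[Ve] P. Vermeire, *Some results on secant varieties leading to a geometric flip construction*, Compositio Math. **125** (2001).
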